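# Positive extensions of Schur multipliers by scalar duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levene, Lin and Todorov proved that all partially positive Schur multipliers on a positivity domain have positive extensions exactly when the positive cone of the associated operator system is generated by its rank one elements. We give a short proof of the full theorem, in both its weak\* and its norm form. The proof extends a single scalar functional, using the Hahn–Banach and Krein–Šmulian theorems, and needs no operator space theory or masa-bimodule theory. The same method gives their extension theorem for positive definite functions on amenable groups without its Lebesgue density hypothesis.

## 1. Introduction

### Definitions

We follow [LLT]. Let $(X,\mu)$ be a nonzero standard $\sigma$-finite measure space and let $H=L^2(X)$. Inner products are linear in the first variable. We write $\mathcal K$ for the compact operators, $M_g$ for multiplication by $g$, and $\xi\otimes\xi^*$ for the operator $f\mapsto(f,\xi)\xi$. For $k\in L^2(X\times X)$, put
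$$T_kf(x)=\int k(x,y)f(y)\,d\mu(y).$$

A subset of $X\times X$ is *marginally null* if it lies in $(N\times X)\cup(X\times N)$ for some null set $N$. An inclusion or equality holds *marginally* if it holds up to such a set. A set is *$\omega$-open* if it marginally equals a countable union of measurable rectangles, and *$\omega$-closed* if its complement is $\omega$-open. With respect to marginal inclusion, $\operatorname{int}_\omega\kappa$ is the largest $\omega$-open subset of $\kappa$, and $\operatorname{cl}_\omega\kappa$ is the smallest $\omega$-closed superset.

A measurable set $\kappa\subseteq X\times X$ is a *positivity domain* if, marginally, it is symmetric, contains the diagonal, and equals $\operatorname{cl}_\omega(\operatorname{int}_\omega\kappa)$. Define
$$
\mathcal S_0=\overline{\{T_k:k\in L^2(\kappa)\}}^{\,\|\cdot\|},\qquad
\mathcal S=\overline{\mathcal S_0}^{\,w^*}.
$$
Both spaces are selfadjoint. Let $\mathcal R$ be the cone of finite sums of operators $\xi\otimes\xi^*\in\mathcal S$.

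A *Schur multiplier on $\kappa$* is a function $\varphi\in L^\infty(\kappa)$ such that $T_k\mapsto T_{\varphi k}$, for $k\in L^2(\kappa)$, is bounded in the operator norm. (Essential boundedness is implicit in [LLT]: it is exactly what makes $\varphi k\in L^2$ for every such $k$.) This map extends to $\mathcal S_0$ by continuity. Since $\mathcal K^{**}=\mathcal B(H)$, we have $\mathcal S_0^{**}=\mathcal S$, and the second adjoint is a weak\* continuous extension $S_\varphi:\mathcal S\to\mathcal S$.

A Schur multiplier on a square $\alpha\times\alpha$ is *positive* if the resulting map on $\mathcal B(L^2(\alpha))$ is positive. A Schur multiplier $\varphi$ on $\kappa$ is *partially positive* if its restriction to every measurable square $\alpha\times\alpha\subseteq\kappa$ is positive. A *positive extension* of $\varphi$ is a positive Schur multiplier on $X\times X$ that equals $\varphi$ almost everywhere on $\kappa$.

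### The theorems

The main theorem of [LLT] is the following. Theorem numbers refer to the version dated 23 December 2016.

**Theorem A** ([LLT, Theorem 4.8]). *For a positivity domain $\kappa$, the following are equivalent:*

1. *every partially positive Schur multiplier on $\kappa$ has a positive extension;*
2. $\mathcal S^+=\overline{\mathcal R}^{\,w^*}$;
3. $\mathcal S_0^+=\overline{\mathcal R}^{\,\|\cdot\|}$.

Our cone $\mathcal R$ contains $0$, whereas that of [LLT] does not. This affects the closures only when $\mathcal R=\{0\}$. In that case all three conditions fail under either convention, by Theorem A and the fact that $I\in\mathcal S$ (Lemma 1).

The companion result treats a single multiplier.

**Theorem B** ([LLT, Theorem 4.7]). *For a Schur multiplier $\varphi$ on a positivity domain, the following are equivalent:*

- (a) *$\varphi$ has a positive extension;*
- (b) *$S_\varphi$ is positive on $\mathcal S$;*
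- (c) *$S_\varphi$ is completely positive on $\mathcal S$;*
- (d) *$S_\varphi$ is positive on $\mathcal S_0$;*
- (e) *$S_\varphi$ is completely positive on $\mathcal S_0$.*

### Previous work

For finite $X$, these results are due to Paulsen, Power and Smith [PPS]. The general proof in [LLT] extends the *map* $S_\varphi$ to $\mathcal B(H)$ and then shows that the extension is again a Schur multiplier. Together with its preparatory propositions, that proof uses:

- Smith's automatic complete boundedness theorem and its analogue for complete positivity;
- the extension theorem for completely bounded bimodule maps;
- results on extending completely positive maps to unitisations;
- Arveson's extension theorem, and the bimodule property of the extension;
- the Haagerup–Smith description of normal masa-bimodule maps;
- the theory of supports and pseudo-integral operators [A, EKS], to show that $I\in\mathcal S$.

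The necessity of conditions (2) and (3) is then proved in three stages, with two truncation arguments.

Lin and Todorov [LT] later treated operator-valued multipliers, under richness assumptions on $\kappa$. They developed a theory of dual operator systems over a W\*-algebra and a Grothendieck-type factorisation for this purpose. Waghmare and Panaretos [WP, §3] derive from [PPS], by compactness, a completion criterion for pointwise defined kernels. That criterion does not address measurability. I know of no earlier proof of Theorem A that avoids operator space theory.

### What is new

The new contribution is a proof of Theorems A and B that uses none of the six listed tools, no truncation, and no result of [LLT] or [PPS]. It rests on three observations.

- Multiplication by $w(x)w(y)$, for a strictly positive $w\in L^2$, turns a Schur multiplier into a trace class functional. Every trace class functional arises this way if $w$ is allowed to vary.
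- Positive functionals on $\mathcal S_0$ extend to positive trace class functionals.
- A positive trace class kernel that is bounded on $\kappa$ is bounded on the diagonal, so it is a positive Schur multiplier.

Section 5 applies the method to the main group-theoretic result of [LLT] and removes one of its hypotheses. Operator-valued multipliers are not considered here.

Testing completability with a scalar functional is the finite-dimensional idea of [PPS]. The final separation argument and the elementary Lemma 3 also occur in [LLT]. Lemma 1 is an $\omega$-continuity argument in the style of [EKS]. Lemma 2 uses a familiar device from ordered Banach spaces, namely proving that a sum of cones is closed by means of the Krein–Šmulian theorem.

## 2. Textbook facts

We use the Hahn–Banach and Banach–Alaoglu theorems. We also use the Krein–Šmulian theorem [C, §V.12]: a convex cone in the dual of a Banach space is weak\* closed if its intersection with the closed unit ball is weak\* closed.

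Let $\mathcal T=\mathcal K^*=\mathcal B(H)_*$ be the space of trace class functionals. If $\rho\in\mathcal T^+$, then $\|\rho\|=\rho(I)$. By the singular value decomposition, every element of $\mathcal T$ has the form
$$
\tau_{a,b}(T)=\sum_n(T\bar b_n,\bar a_n),\qquad a=(a_n),\ b=(b_n)\in L^2(X;\ell^2).
$$
For a positive functional we may take $a=b$. Directly from this formula,
$$
\tau_{a,b}(T_k)=\iint k(x,y)\,(a(x),b(y))\,d\mu(x)\,d\mu(y),\qquad
\tau_{a,b}(I)=\int(a(x),b(x))\,d\mu(x).
\tag{2.1}
$$
We call $(a(x),b(y))$ the *kernel* of $\tau_{a,b}$. Two functionals in $\mathcal T$ agree on $\mathcal S_0$, or equivalently on $\mathcal S$, exactly when their kernels agree almost everywhere on $\kappa$.

Finally, let $a,b:X\to\ell^2$ be measurable and essentially bounded. The formula $W_af=(\bar a_nf)_n$ defines a bounded operator $H\to H\otimes\ell^2$. With $\psi(x,y)=(a(x),b(y))$, we have
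$$
T_{\psi k}=W_a^*(T_k\otimes I)W_b.
\tag{2.2}
$$
Thus $\psi$ is a Schur multiplier on $X\times X$, and $S_\psi$ is completely positive when $a=b$.

## 3. Four lemmas

Fix a positivity domain $\kappa$.

**Lemma 1 (the diagonal).** *Let $a,b:X\to\ell^2$ be measurable and let $c\ge0$. If $|(a(x),b(y))|\le c$ almost everywhere on $\kappa$, then $|(a(x),b(x))|\le c$ for almost every $x$. Consequently $I\in\mathcal S$.*

*Proof.* Every open subset of $\ell^2\times\ell^2$ is a countable union of products of balls. Hence
$$U=\{(x,y):|(a(x),b(y))|>c\}$$
is a countable union of rectangles. The set $U\cap\operatorname{int}_\omega\kappa$ is $\omega$-open and has measure zero. It is therefore marginally null, because a null rectangle has a null side.

So the $\omega$-closed set $U^c$ marginally contains $\operatorname{int}_\omega\kappa$, hence its $\omega$-closure $\kappa$, hence the diagonal. This proves the first assertion.

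Taking $c=0$ and using (2.1), we see that every $\tau\in\mathcal T$ vanishing on $\mathcal S$ vanishes at $I$. Since $\mathcal S$ is weak\* closed, $I\in\mathcal S$. ∎

The next lemma holds on any Hilbert space.

**Lemma 2 (scalar extension).** *Let $V\subseteq\mathcal K$ be a norm closed selfadjoint subspace whose weak\* closure in $\mathcal B(H)$ contains $I$. If $\tau\in\mathcal T$ is nonnegative on $V^+$, then $\tau$ agrees on $V$ with some $\rho\in\mathcal T^+$.*

*Proof.* Give the real space $\mathcal T_{\rm sa}=(\mathcal K_{\rm sa})^*$ its weak\* topology. Let $B$ be its closed unit ball, let $N$ be the annihilator of $V$ in it, and put $C=\mathcal T^++N$.

Elements of $N$ vanish at $I$. So for $\rho\in\mathcal T^+$ and $\nu\in N$,
$$\|\rho\|=\rho(I)=(\rho+\nu)(I)\le\|\rho+\nu\|.$$
Hence $C\cap B=\big((\mathcal T^+\cap B)+N\big)\cap B$. This set is closed, because the sum of a compact set and a closed set is closed. By Krein–Šmulian, $C$ is closed.

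Suppose first that $\tau$ is selfadjoint. If $\tau\notin C$, separation gives $A\in\mathcal K_{\rm sa}$ with $\tau(A)<0$ and $\sigma(A)\ge0$ for all $\sigma\in C$. Testing against $\mathcal T^+$ gives $A\ge0$, and testing against $N$ gives $A\in V$. This contradicts the hypothesis. Thus $\tau\in C$, as required.

In general, write $\tau=\tau_1+i\tau_2$ with $\tau_1,\tau_2$ selfadjoint. Each of $\tau_1,\tau_2,-\tau_2$ is nonnegative on $V^+$, so each agrees on $V$ with a positive functional. The positive functionals for $\pm\tau_2$ have norms $\pm\tau_2(I)$, so both are zero. Hence $\tau=\tau_1$ on $V$, and we are done. ∎

**Lemma 3 (rank one operators).** *An operator $\xi\otimes\xi^*$ lies in $\mathcal S$ if and only if $\xi\in L^2(\alpha)$ for some measurable $\alpha$ with $\alpha\times\alpha\subseteq\kappa$. Moreover $\mathcal R\subseteq\mathcal S_0^+$, and a Schur multiplier $\varphi$ on $\kappa$ is partially positive if and only if $S_\varphi(\mathcal R)\subseteq\mathcal B(H)^+$.*

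*Proof.* Since $\kappa$ is $\omega$-closed, its complement marginally equals a union $\bigcup_n\alpha_n\times\beta_n$. The identity $M_{\chi_{\alpha_n}}TM_{\chi_{\beta_n}}=0$ holds for $T=T_k$ with $k\in L^2(\kappa)$, hence for all $T\in\mathcal S$.

For $T=\xi\otimes\xi^*$, this says that $\alpha=\{\xi\ne0\}$ meets $\alpha_n$ or $\beta_n$ in a null set. So $\alpha\times\alpha\subseteq\kappa$ marginally, and deleting a null set from $\alpha$ makes the inclusion exact. Conversely, if $\xi\in L^2(\alpha)$ and $\alpha\times\alpha\subseteq\kappa$, then $\xi(x)\overline{\xi(y)}$ lies in $L^2(\kappa)$, so $\xi\otimes\xi^*\in\mathcal S_0$.

The last assertion follows because $S_\varphi$ is weak\* continuous and every positive operator on $L^2(\alpha)$ is a weak\* limit of sums of operators $\xi\otimes\xi^*$ with $\xi\in L^2(\alpha)$. ∎

A *weight* is a strictly positive function in $L^2(X)$. By $\sigma$-finiteness, a weight $w_0$ exists. Let $\varphi$ be a Schur multiplier on $\kappa$. We say that $\tau\in\mathcal T$ *represents* $\varphi$ if, for some weight $w$, the kernel of $\tau$ equals $w(x)\varphi(x,y)w(y)$ almost everywhere on $\kappa$.

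**Lemma 4 (weights).** *Every Schur multiplier on $\kappa$ is represented by some $\tau\in\mathcal T$, and every $\tau\in\mathcal T$ represents some Schur multiplier on $\kappa$. If $\tau$ represents $\varphi$ and $Q$ is any of the cones $\mathcal R,\mathcal S_0^+,\mathcal S^+$, then*
$$
S_\varphi(Q)\subseteq\mathcal B(H)^+\iff\tau\ge0\text{ on }Q.
$$

*Proof.* Given $\varphi$, extend the bounded functional $T\mapsto(S_\varphi(T)w_0,w_0)$ from $\mathcal S_0$ to $\mathcal K$ by Hahn–Banach. By (2.1), the extension represents $\varphi$.

Given $\tau=\tau_{a,b}$, put
$$
w(x)=w_0(x)+\|a(x)\|+\|b(x)\|,\qquad
\varphi(x,y)=\left(\frac{a(x)}{w(x)},\frac{b(y)}{w(y)}\right).
$$
Then $w$ is a weight, $\varphi$ is a Schur multiplier by (2.2), and $\tau$ represents $\varphi|_\kappa$.

Finally, if $\tau$ represents $\varphi$ with weight $w$, then
$$
\tau(M_g^*TM_g)=\big(S_\varphi(T)\,gw,\ gw\big)\qquad(T\in\mathcal S,\ g\in L^\infty(X)).
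$$
For $T=T_k$ this is (2.1), and both sides are weak\* continuous in $T$. Taking $g=1$ gives "$\Rightarrow$". The converse holds because $M_g^*QM_g\subseteq Q$ and the vectors $gw$ are dense in $H$. ∎

## 4. Proofs of Theorems A and B

**Proof of Theorem B.** Each of (a), (b), (c), (e) implies (d), and (c) implies (b) and (e). So it suffices to deduce (a) and (c) from (d).

Assume (d), and let $\tau$ represent $\varphi$ with weight $w$. By Lemma 4, $\tau\ge0$ on $\mathcal S_0^+$. By Lemmas 1 and 2, $\tau$ agrees on $\mathcal S_0$ with a positive functional $\tau_{a,a}$. Put $b=a/w$. Comparing kernels gives
$$
\psi(x,y):=(b(x),b(y))=\varphi(x,y)\qquad\text{for almost every }(x,y)\in\kappa.
$$
Lemma 1 now gives $\|b(x)\|^2\le\|\varphi\|_\infty$ almost everywhere. By (2.2), $\psi$ is a Schur multiplier on $X\times X$ and $S_\psi$ is completely positive. Since $S_\varphi=S_\psi|_{\mathcal S}$, both (a) and (c) hold. ∎

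**Proof of Theorem A.** Assume (2) or (3), and let $\varphi$ be partially positive. By Lemma 3, $S_\varphi$ maps $\mathcal R$ into $\mathcal B(H)^+$. Being both weak\* and norm continuous, it also maps $\mathcal S_0^+$ into $\mathcal B(H)^+$. Theorem B gives a positive extension, so (1) holds.

Assume (1), and let $\tau\in\mathcal T$ be nonnegative on $\mathcal R$. By Lemmas 4 and 3, $\tau$ represents a partially positive Schur multiplier $\varphi$. By (1), $\varphi$ has a positive extension, so $S_\varphi$ is positive on $\mathcal S$. By Lemma 4, $\tau\ge0$ on $\mathcal S^+$.

Now $\mathcal T$ is the dual both of $(\mathcal B(H),w^*)$ and of $(\mathcal K,\|\cdot\|)$. Hahn–Banach separation in the selfadjoint parts of these two spaces therefore gives
$$
\mathcal S^+\subseteq\overline{\mathcal R}^{\,w^*}
\qquad\text{and}\qquad
\mathcal S_0^+\subseteq\overline{\mathcal R}^{\,\|\cdot\|}.
$$
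The reverse inclusions follow from $\mathcal R\subseteq\mathcal S_0^+\subseteq\mathcal S^+$. This proves (2) and (3). ∎

## 5. Positive definite functions

As in [LLT, §5], let $G$ be a locally compact group that is second countable or discrete, with left Haar measure. Let $E\subseteq G$ be symmetric, contain the identity $e$, and be the closure of its interior. Define $\mathcal S_0$, $\mathcal S$ and $\mathcal R$ on $L^2(G)$ as before, using the closed symmetric set
$$E^*=\{(s,t):st^{-1}\in E\}.$$

A function $u$ is *positive definite on $E$* if the matrix $(u(s_is_j^{-1}))_{i,j}$ is positive whenever all $s_is_j^{-1}$ lie in $E$. The Fourier–Stieltjes algebra $B(G)$ consists of the coefficients of continuous unitary representations of $G$.

The next theorem is [LLT, Theorem 5.6], without the hypothesis that $G$ satisfies the Lebesgue Density Theorem. Of our four lemmas, its proof needs only Lemma 2.

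**Theorem C.** *Suppose that $G$ is amenable and $\mathcal S^+=\overline{\mathcal R}^{\,w^*}$. If $u\in B(G)$ is positive definite on $E$, then $u|_E$ extends to a continuous positive definite function on $G$.*

Let $\lambda$ be the left regular representation. We use two standard facts [BHV, §§C.5, G.3].

- The continuous positive definite functions bounded by a given constant form a weak\* compact subset of $L^\infty(G)$.
- If $G$ is amenable, there is a net of unit vectors $\xi\in L^2(G)$ with $(\lambda_r\xi,\xi)\to1$ uniformly for $r$ in compact sets. By density, we may take $\xi\in C_c(G)$.

*Proof.* **Step 1: $\lambda_r\in\mathcal S$ for every $r\in E$.** Let $f\in C_c(G)$ be supported in the interior of $E$, and let $L\subseteq G$ be compact. The operator $\lambda(f)M_{\chi_L}$ has kernel
$$f(st^{-1})\,\Delta(t)^{-1}\chi_L(t)\in L^2(E^*),$$
where $\Delta$ is the modular function. Letting $L$ increase gives $\lambda(f)\in\mathcal S$.

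Now let $f$ run through nonnegative functions of integral one whose supports shrink to an interior point $r$ of $E$. This gives $\lambda_r\in\mathcal S$. By weak\* continuity of $r\mapsto\lambda_r$, the same holds for all $r\in E$. In particular $I\in\mathcal S$.

**Step 2: a positive functional on $\mathcal S$.** Write $u(r)=(\pi(r)p,q)$, and fix a unit vector $\xi\in C_c(G)$. Define $F_p\in L^2(G)\otimes H_\pi$ by $F_p(t)=\xi(t)\pi(t^{-1})p$, and define $F_q$ likewise. The trace class functional $\tau(T)=((T\otimes I)F_p,F_q)$ satisfies
$$
\tau(\lambda_r)=u(r)(\lambda_r\xi,\xi),\qquad
\tau(\eta\otimes\eta^*)=\iint u(st^{-1})f(s)\overline{f(t)}\,ds\,dt,
\tag{5.1}
$$
where $f=\eta\bar\xi$.

Suppose that $\eta\otimes\eta^*\in\mathcal S$, and let $\alpha$ be the closed essential support of $\eta$. Any $(s,t)\notin E^*$ has an open neighbourhood $U\times U'$ disjoint from $E^*$. Then $M_{\chi_U}(\eta\otimes\eta^*)M_{\chi_{U'}}=0$, so $s\notin\alpha$ or $t\notin\alpha$. Hence $\alpha\times\alpha\subseteq E^*$.

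The function $f$ is integrable and vanishes almost everywhere off the compact set $\alpha\cap\operatorname{supp}\xi$. By uniform continuity on this set, the double integral in (5.1) is a limit of sums
$$\sum_{i,j}u(s_is_j^{-1})c_i\bar c_j,\qquad s_i\in\alpha,$$
and these sums are nonnegative. Thus $\tau\ge0$ on $\mathcal R$, and by hypothesis $\tau\ge0$ on $\mathcal S^+$.

**Step 3: extension.** By Lemma 2, $\tau$ agrees on $\mathcal S_0$, and hence on $\mathcal S$, with some $\rho\in\mathcal T^+$. The function $v_\xi(r)=\rho(\lambda_r)$ is continuous and positive definite on $G$. By Step 1 and (5.1),
$$
v_\xi(r)=u(r)(\lambda_r\xi,\xi)\quad(r\in E),\qquad
\|v_\xi\|_\infty=v_\xi(e)=u(e).
$$
Let $\xi$ run through the net given by amenability. The functions $v_\xi$ have a weak\* cluster point $v$ that is continuous and positive definite. For every $f\in C_c(G)$ supported in the interior of $E$, we get $\int vf=\int uf$. By continuity, $v=u$ on the interior of $E$, and hence on $E$. ∎
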